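# Elliptic double shuffle in depth four and cusp forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps conjectured that her elliptic double shuffle Lie algebra $\mathfrak{ds}_{ell}$ agrees, in positive weight, with the Lie algebra $\mathfrak m$ of derivations of $\mathrm{Lie}[a,b]$ coming from mixed elliptic motives. We filter both by depth with respect to the puncture $[a,b]$. Through depth four, the leading terms are bialternal moulds whose variables are plane vectors. In genus zero, bialternality is conjectured to characterize the leading terms of motivic elements. We prove that this is false in genus one. In depth four and weight $2k+2$, the $\mathrm{SL}_2$-invariant motivic moulds have codimension exactly $\dim S_k(\mathrm{SL}_2(\mathbb Z))$ among the invariant bialternal moulds. The extra solutions come from the residual spectrum of $\mathrm{GL}_4$, and the first has weight 26. Apart from these solutions and a copy of the classical genus zero problem, we prove that $\mathfrak{ds}_{ell}$ is motivic through depth four in every weight.

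## 1. Introduction

### 1.1. Overview

Three Lie algebras act on the fundamental Lie algebra $\mathrm{Lie}[a,b]$ of a once-punctured elliptic curve:

- the Lie algebra of mixed elliptic motives of Hain and Matsumoto [HM];
- Enriquez' elliptic Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_{ell}$ [En];
- Schneps' elliptic double shuffle Lie algebra $\mathfrak{ds}_{ell}$ [S1].

The first is given by generators and the other two by equations. All three are expected to have the same image, which would determine the relations between elliptic multiple zeta values. Known results concern low weights [T] or degree at most three in the letter $b$ ([Br1], [CLZ]).

In genus zero, the usual approach to such a question is to pass to the associated graded for the depth filtration. The depth-graded motivic Lie algebra lies in the Lie algebra $\mathfrak{ls}$ of bialternal polynomial moulds, and equality is conjectured ([G1], [IKZ], [Br2]). In depth four, $\mathfrak{ls}$ contains exceptional elements indexed by cusp forms. They are expected to be motivic, because the same cusp forms give relations in depth two.

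In genus one, the intrinsic notion of depth counts occurrences of the loop $[a,b]$ around the puncture ([G4], [Ma]). This filtration is $\mathrm{SL}_2$-invariant, and each step contains elements of arbitrarily large degree in $b$. It should not be confused with the depth used in [S1], which is the degree in $b$.

We determine what happens in depth four. A second family of exceptional bialternal moulds appears, again indexed by cusp forms. It comes from Speh representations of $\mathrm{GL}_4$, which cannot be seen by moulds in scalar variables. No relation in lower depth accounts for these moulds, and we prove that they are not motivic. Thus the genus one analogue of the conjecture on $\mathfrak{ls}$ is false.

We do not settle the conjectures of Schneps and Enriquez themselves. We show that they require the new moulds to have no lifts, and we confine the possible failures of Schneps' conjecture through depth four to two explicit places.

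The comparison with Voronoi's cell decomposition, including the sum over triangulations in §3.2, is Goncharov's method. He developed it for scalar variables in ranks two, three and four ([G1], [G2], [G3]; see also [Ho]). We prove the version we need in full.

### 1.2. The elliptic Lie algebras

We work over $\mathbb Q$. Put $H=\mathbb Qa\oplus\mathbb Qb$, $\mathbb L=\mathrm{Lie}[a,b]$, $t=[a,b]$, and
$$\mathbb L^1=[\mathbb L,\mathbb L],\qquad \mathbb L^{r+1}=[\mathbb L^1,\mathbb L^r].$$
A derivation has *weight* $w$ if it raises the degree by $w$. For $r\ge1$, set
$$\mathfrak h^r=\{D\in\mathrm{Der}\,\mathbb L\mid D(t)=0,\ D(H)\subset\mathbb L^r\}.$$
This is the *depth filtration*. It is stable under $\mathrm{SL}(H)$, and the word *invariant* will refer to this group. For $\mathfrak g\subset\mathfrak h^1$ we write $\mathrm{gr}^r\mathfrak g=(\mathfrak g\cap\mathfrak h^r)/(\mathfrak g\cap\mathfrak h^{r+1})$.

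For $f\in\mathbb Q\langle a,b\rangle$ without constant term, write $f=f_aa+f_bb$, and let $\mathrm{tr}$ be the projection onto cyclic words. The divergence is the cocycle
$$\mathrm{div}(D)=\mathrm{tr}\bigl(D(a)_a+D(b)_b\bigr).$$

**Definition.** Let $\mathfrak k$ be the span of the derivations $D\in\mathfrak h^1$ of even weight $w$ such that $\mathrm{div}(D)\in\mathbb Q\,\mathrm{tr}(t^{w/2})$.

This $\mathrm{SL}(H)$-stable Lie algebra is the even part of the elliptic Kashiwara–Vergne Lie algebra of [AKKN]. For $j\ge1$, let $\epsilon_{2j}\in\mathfrak h^1$ be the derivation with $\epsilon_{2j}(a)=\mathrm{ad}(a)^{2j}(b)$. It generates an $\mathrm{SL}(H)$-module isomorphic to $\mathrm{Sym}^{2j-2}H$ [HM]. Finally, put
$$T=\frac{\mathrm{ad}(b)}{1-e^{-\mathrm{ad}(b)}}(a).$$
The following theorem contains everything we use about $\mathfrak{ds}_{ell}$, which we regard as a space of derivations.

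**Theorem 1.2.1.** *(i)* [En] *For each $\psi\in\mathfrak{grt}$ there is an infinite sum $D_\psi$ of derivations of positive weight such that $D_\psi(t)=0$ and $D_\psi(T)=[\psi(T,t),T]$.*

*(ii)* [S1] *The $\epsilon_{2j}$ and the weight components of the $D_\psi$ belong to $\mathfrak{ds}_{ell}$.*

*(iii)* ([FKRS], [RaS], and [S2] for the parity) *The positive weight part of $\mathfrak{ds}_{ell}$ is contained in $\mathfrak k$.*

For odd $m\ge3$, choose a motivic generator $\sigma_m(X,Y)\in\mathfrak{grt}$ of degree $m$, normalized so that its part of degree one in $Y$ is $-\mathrm{ad}(X)^{m-1}(Y)$. Let $z_m$ be the invariant part of the weight $2m$ component of $D_{\sigma_m}$.

**Definition.** The *motivic Lie algebra* $\mathfrak m$ is generated by the $z_m$ and the $\mathrm{SL}(H)$-translates of the $\epsilon_{2j}$.

By [HM], this is the positive weight part of the image of the Lie algebra of mixed elliptic motives. Theorem 1.2.1 gives $\mathfrak m\subset\mathfrak k$.

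Schneps' conjecture predicts that $\mathfrak m$ is the positive weight part of $\mathfrak{ds}_{ell}$. Since the $\sigma_m$ are now known to generate $\mathfrak{grt}$ ([O], [W]), Enriquez' generation conjecture makes the same prediction for $\mathfrak{grt}_{ell}$.

### 1.3. Moulds in vector variables and the main theorem

A *mould of depth $r$* will be a polynomial $F(u_1,\dots,u_r)$ in $r$ vectors $u_i=(x_i,y_i)$. We identify such polynomials with $\mathrm{Sym}(H)^{\otimes r}$, letting $x_i,y_i$ stand for $a,b$ in the $i$-th factor. We also write
$$F[p_0,\dots,p_r]=F(p_0-p_1,\dots,p_{r-1}-p_r).$$
A function of a word is *alternal* if its sum over the shuffles of any two nonempty words is zero.

**Definition.** The *linearized elliptic double shuffle space* $\mathfrak{els}^r$ consists of the moulds $F$ of depth $r$ such that:

- (a) $F$ is even;
- (b) $F(u_1,\dots,u_r)$ is alternal;
- (c) $F[p_0,\dots,p_r]$ is invariant under cyclic permutations;
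- (d) $F[p_1,\dots,p_r,0]$ is alternal in $p_1,\dots,p_r$.

In Ecalle's language, (b) and (d) express bialternality, and (c) is push-invariance. For moulds $F,G$ of depths $r,s$ satisfying (c), put $n=r+s$ and
$$\{F,G\}[p_0,\dots,p_n]=\sum_{i\in\mathbb Z/(n+1)}\Bigl(G[p_i,\dots,p_{i+s}]\,F[p_{i+s},\dots,p_{i+n}]-F[p_i,\dots,p_{i+r}]\,G[p_{i+r},\dots,p_{i+n}]\Bigr).\tag{1.3.1}$$
Up to sign conventions, this is the $ari$-bracket.

In Lemma 2.1.1 we attach to each $D\in\mathfrak h^r$ a mould $F_D$ of depth $r$, its *symbol*. This identifies $\mathrm{gr}^r\mathfrak h^1$ with a space of moulds. Weight $w$ corresponds to polynomial degree $w-2r$.

The group $\mathrm{GL}(H)$ acts on moulds. For $\lambda=(\lambda_1\ge\lambda_2\ge0)$, the part of *type $\lambda$* is the corresponding isotypic component. In depth $r$ it has weight $\lambda_1+\lambda_2+2r$, and under $\mathrm{SL}(H)$ it is a sum of copies of $\mathrm{Sym}^{\lambda_1-\lambda_2}H$. When $\lambda_2=0$, its highest weight vectors involve only the $x_i$. These types therefore reproduce the genus zero Lie algebra $\mathfrak{ls}$.

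Let $S_k$ denote the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$.

**Theorem 1.3.1.** *For $r\le4$ we have*
$$\mathrm{gr}^r\mathfrak m\subset\mathrm{gr}^r\mathfrak k\subset\mathfrak{els}^r,$$
*with equality for $r\le3$. In depth four, for every type with $\lambda_2>0$,*
$$\dim\bigl(\mathfrak{els}^4/\mathrm{gr}^4\mathfrak m\bigr)_\lambda=\begin{cases}\dim S_k&\text{if }\lambda=(k-3,k-3)\text{ with }k\text{ even},\\ 0&\text{otherwise.}\end{cases}$$

The first exceptional mould corresponds to $k=12$. It has weight 26 and is a polynomial of degree nine in the determinants $\det(u_i,u_j)$.

**Corollary 1.3.2.** *Let $D\in\mathfrak{ds}_{ell}$ have weight $w>0$, and let $D_n$ be its $\mathrm{Sym}^nH$-isotypic component. Then $D_n\in\mathfrak m+\mathfrak h^5$, except possibly in two cases:*

1. *$n=w-8$, the genus zero case;*
2. *$n=0$ and $w=2k+2$ with $S_k\ne0$.*

*In the second case, the components $D_0$ span a space of dimension at most $\dim S_k$ modulo $\mathfrak m+\mathfrak h^5$.*

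*Proof.* We have $D_n\in\mathfrak k$. Subtracting elements of $\mathfrak m$ of the same weight and isotype, we may assume $D_n\in\mathfrak h^4$. Its symbol is then zero or has type $\lambda$ with $2\lambda_2=w-8-n$, and the theorem applies. $\diamondsuit$

**Corollary 1.3.3.** *Let $k=12$, or let $k\ge16$ be even. There is an invariant $F\in\mathfrak{els}^4$ of weight $2k+2$ which is not the symbol of any motivic derivation. If it is the symbol of an element of $\mathfrak{ds}_{ell}$ (resp. $\mathfrak{grt}_{ell}$), then Schneps' (resp. Enriquez') conjecture is false.*

We expect these moulds to be obstructed in depth five, but we have not proved this.

## 2. Proof of the main theorem

In §2.1 we construct the symbol and translate the divergence condition. In §2.2 we show that $z_m$ has depth exactly two. The theorem then follows in §2.3 from a proposition on moulds, which is proved in §3.

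### 2.1. The symbol and divergence lemmas

Let $\mathcal I$ be the ideal of $\mathbb Q\langle a,b\rangle$ generated by $t$. Rewriting $ba$ as $ab-t$ shows that the products $m_0tm_1\cdots tm_r$, with each $m_i$ of the form $a^jb^l$, span $\mathbb Q\langle a,b\rangle$. Their generating series is
$$\sum_{r\ge0}\frac{s^{2r}}{(1-s)^{2r+2}}=\frac1{1-2s},$$
so they form a basis. Thus $\mathcal I^r/\mathcal I^{r+1}$ is the space of polynomials in vectors $p_0,\dots,p_r$, one for each $m_i$.

The Lie algebra $\mathbb L^1$ is free on the elements $\mathrm{ad}(a)^i\mathrm{ad}(b)^j(t)$. Hence $\mathbb L^r/\mathbb L^{r+1}$ is the space of alternal moulds of depth $r$. On it, $\mathrm{ad}(a)$ and $\mathrm{ad}(b)$ act as multiplication by
$$\mathbf x=x_1+\dots+x_r,\qquad \mathbf y=y_1+\dots+y_r.$$
The image of such a mould $F$ in $\mathcal I^r/\mathcal I^{r+1}$ is $F[p_0,\dots,p_r]$.

**Lemma 2.1.1.** *For $D\in\mathfrak h^r$ there is an $f\in\mathbb L^r$ such that $D(c)\equiv[c,f]\bmod\mathbb L^{r+1}$ for all $c\in H$. Its class $F_D\in\mathbb L^r/\mathbb L^{r+1}$ is unique, satisfies (b) and (c), and vanishes exactly when $D\in\mathfrak h^{r+1}$. If $E\in\mathfrak h^s$, then $[D,E]\in\mathfrak h^{r+s}$ and $F_{[D,E]}=\{F_D,F_E\}$.*

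*Proof.* Let $P,Q$ be the classes of $D(a),D(b)$. Since $D(t)=0$, we have $\mathbf xQ=\mathbf yP$. Therefore $P=\mathbf xF$ and $Q=\mathbf yF$ for a unique polynomial $F$. It is alternal because $\mathbf x$ is symmetric.

Choose a lift $f$ of $F$ and put $D'=D+\mathrm{ad}(f)$. Then $D'(H)\subset\mathbb L^{r+1}$ and $D'(t)=[f,t]$. If $A,B$ are the classes of $D'(a),D'(b)$ in depth $r+1$, the last equation reads
$$(\mathbf xB-\mathbf yA)[p_0,\dots,p_{r+1}]=F[p_0,\dots,p_r]-F[p_1,\dots,p_{r+1}].\tag{2.1.1}$$
Here $(\mathbf x,\mathbf y)=p_0-p_{r+1}$, so setting $p_{r+1}=p_0$ gives (c).

Define $g$, $G$ and $E'$ in the same way from $E$. Then
$$[D,E]=[D',E']-\mathrm{ad}\bigl(D'(g)-E'(f)-[f,g]\bigr).$$
The derivations $D'$ and $E'$ raise the filtration of $\mathbb L^1$ by $r$ and $s$. Hence $[D',E'](H)\subset\mathbb L^{r+s+1}$, and the symbol of $[D,E]$ is the class of $D'(g)-E'(f)-[f,g]$.

The class of $D'(g)$ is obtained by replacing one $t$ at a time by $ft-tf$. With $n=r+s$, it equals
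$$\sum_{i=0}^{s-1}F[p_i,\dots,p_{i+r}]\,G[p_0,\dots,p_i,p_{i+r+1},\dots,p_n]-\sum_{i=1}^{s}F[p_i,\dots,p_{i+r}]\,G[p_0,\dots,p_{i-1},p_{i+r},\dots,p_n].$$
The term $-[f,g]$ extends both sums to $0\le i\le s$. By (c), the term $-E'(f)$ supplies the summands with $s<i\le n$, indices being read cyclically. The result is (1.3.1). $\diamondsuit$

**Lemma 2.1.2.** *If $r\ge2$ and $D\in\mathfrak k\cap\mathfrak h^r$, then $F=F_D$ satisfies the insertion relation*
$$\sum_{i\in\mathbb Z/r}F[p_i,p_{i+1},\dots,p_{i+r-1},q]=0.\tag{2.1.2}$$

*Proof.* Put $\mathcal T_r=\mathrm{tr}(\mathcal I^r)/\mathrm{tr}(\mathcal I^{r+1})$, so that $\mathcal T_0=\mathrm{Sym}(H)$. For $r\ge1$, the space $\mathcal T_r$ is a quotient of the polynomials in $p_1,\dots,p_r$ modulo cyclic permutations. The trace of a class in $\mathcal I^r/\mathcal I^{r+1}$ is obtained by setting $p_0=p_r$.

We have $\mathcal T_1=0$, since $\mathrm{tr}(c^jt)=0$ for every $c\in H$ and the powers $c^j$ span $\mathrm{Sym}(H)$.

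A cyclic word containing both letters is a cyclic product of blocks $a^{i+1}b^{j+1}$. The cyclic words with at most one block are counted by $\mathrm{Sym}(H)$. Those with $r\ge2$ blocks are counted by the polynomials in $p_1,\dots,p_r$ modulo cyclic permutations. Comparing dimensions in each degree shows that $\mathcal T_r$ is exactly this space for $r\ge2$.

Now use the notation of the preceding proof. Since $f$ is a sum of commutators, $\mathrm{tr}(f)=0$. Thus
$$\mathrm{div}(\mathrm{ad}f)=\mathrm{tr}(2f-af_a-bf_b)=\mathrm{tr}(f)=0,$$
and $\mathrm{div}(D)=\mathrm{div}(D')$.

We have $t_a=-b$ and $t_b=a$. Therefore $D'(a)_a+D'(b)_b$ lies in $\mathcal I^r$, with class
$$x(p_r)\,B[p_0,\dots,p_r,0]-y(p_r)\,A[p_0,\dots,p_r,0],$$
where $x(p),y(p)$ denote the coordinates of $p$. Set $p_0=p_r$ and apply (2.1.1). The first term on its right-hand side contributes $\mathrm{tr}(f)=0$. So the class of $\mathrm{div}(D)$ in $\mathcal T_r$ is that of $-F[p_1,\dots,p_r,0]$.

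We may assume that $D$ has weight $w$ and $F\ne0$. A nonzero alternal mould of depth at least two is not constant, so $w>2r$. Then $\mathrm{div}(D)\in\mathrm{tr}(\mathcal I^{r+1})$, which gives (2.1.2) for $q=0$. Translating the variables gives the general case. $\diamondsuit$

**Lemma 2.1.3.** *Let $2\le r\le4$, and let $F$ satisfy (a), (b) and (c). Then (d) is equivalent to (2.1.2).*

*Proof.* Translate so that $p_r=0$, and use (c) to put this entry last. Relation (2.1.2) becomes the shuffle relation in (d) for the one-letter word $q$ and the word $p_1\cdots p_{r-1}$. For $r\le3$ there are no other shuffle relations.

Let $r=4$ and assume (2.1.2). Alternality gives $F(u_4,\dots,u_1)=-F(u_1,\dots,u_4)$. Together with (a) and (c), this shows that the antipode changes the sign of the noncommutative polynomial
$$\phi=\sum_{\sigma\in\mathfrak S_4}F[p_{\sigma1},\dots,p_{\sigma4},0]\,X_{\sigma1}\cdots X_{\sigma4}.$$
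By Poincaré–Birkhoff–Witt, $\phi=\phi_1+\phi_3$, where $\phi_j$ is a sum of symmetrized products of $j$ Lie elements.

The one-letter relations say that $\phi$ is killed by each derivation $\partial_i:X_j\mapsto\delta_{ij}$. These derivations kill all Lie elements of degree at least two, so they act on symmetrized products as the partial derivatives $\partial/\partial X_i$. Each product in $\phi_3$ has exactly two factors of degree one. Euler's identity therefore gives $\phi_3=0$. So $\phi$ is a Lie element, which is (d). $\diamondsuit$

### 2.2. The zeta elements

**Lemma 2.2.1.** *For odd $m\ge3$, the derivation $z_m$ lies in $\mathfrak h^2$ but not in $\mathfrak h^3$.*

*Proof.* Put $n=m-1$, $\psi=\sigma_m$, $\epsilon=\epsilon_{m+1}$ and $f=\mathrm{ad}(a)^n(t)$, so that $\epsilon(a)=[a,f]$. We have
$$T=a+g(\mathrm{ad}\,b)(t),\qquad g(y)=\frac1y-\frac1{1-e^{-y}}.$$
Theorem 1.2.1 gives $D_\psi(a)\equiv[a,f]\bmod\mathbb L^2$. Hence, weight by weight, $D_\psi-\epsilon$ lies in $\mathfrak h^2$. Let $F$ be its symbol.

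Put $\epsilon'=\epsilon+\mathrm{ad}(f)$. Then $\epsilon'(a)=0$, $\epsilon'(b)\in\mathbb L^2$ and $\epsilon'(t)=[f,t]$. Modulo $\mathbb L^3$,
$$(D_\psi-\epsilon)(a)\equiv(D_\psi-\epsilon)(T)\equiv-[a,\psi(T,t)+f]-g(\mathrm{ad}\,b)[f,t].$$
The class of $\mathrm{ad}(T)^n(t)-f$ in depth two is
$$\sum_{j=0}^{n-1}\mathbf x^{n-1-j}\bigl(g(y_1)x_2^j-g(y_2)x_1^j\bigr).$$
The part of $\psi$ of degree two in $Y$ contributes a polynomial $\psi_2(x_1,x_2)$. Consequently
$$F=g(y_1)\frac{\mathbf x^n-x_2^n}{x_1}-g(y_2)\frac{\mathbf x^n-x_1^n}{x_2}-g(\mathbf y)\frac{x_1^n-x_2^n}{\mathbf x}-\psi_2(x_1,x_2).$$
The component of weight $2m$ is the part of degree $n-1$ in the $y_i$. With $u_0=-u_1-u_2$, it is
$$-\frac{B_n}{n!}\sum_{i\in\mathbb Z/3}y_i^{\,n-1}\,\frac{x_{i-1}^n-x_{i+1}^n}{x_i},\tag{2.2.1}$$
where the Bernoulli number $B_n$ is nonzero.

Cayley's operator $\Omega=\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}$ commutes with $\mathrm{SL}(H)$ and with cyclic permutations of $u_0,u_1,u_2$. So $\Omega^{n-1}$ takes the same value on the three summands of (2.2.1). On the summand $i=1$, this value is $-n\,((n-1)!)^2\ne0$. Thus (2.2.1) has a nonzero invariant component, and this component is the symbol of $z_m$. $\diamondsuit$

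### 2.3. Proof of the main theorem

Let $\mathrm{Dec}^r$ be the span of the brackets $\{\mathfrak{els}^j,\mathfrak{els}^{r-j}\}$ with $0<j<r$.

**Proposition 2.3.1.** *We have $\mathrm{Dec}^r\subset\mathfrak{els}^r$ for $r\le4$, and the following hold.*

*(i) The quotient $\mathfrak{els}^2/\mathrm{Dec}^2$ vanishes outside the types $(j,j)$ with $j$ odd, and $\mathfrak{els}^3=\mathrm{Dec}^3$.*

*(ii) For $\lambda_2>0$, the space $(\mathfrak{els}^4/\mathrm{Dec}^4)_\lambda$ has dimension $\dim S_k$ if $\lambda=(k-3,k-3)$ with $k$ even, and vanishes otherwise.*

*(iii) In type $(n,n)$ with $n>0$ even, every element of the kernel of the bracket $\mathfrak{els}^1\otimes\mathfrak{els}^2\to\mathfrak{els}^3$ lies in the image of the Jacobi map*
$$\Lambda^3\mathfrak{els}^1\to\mathfrak{els}^1\otimes\mathfrak{els}^2,\qquad F_1\wedge F_2\wedge F_3\mapsto\sum_{i\in\mathbb Z/3}F_i\otimes\{F_{i+1},F_{i+2}\}.$$

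*Proof of Theorem 1.3.1.* The inclusions follow from the three lemmas of §2.1.

The symbol of $\epsilon_{2j}$ is $x_1^{2j-2}$. The translates of these symbols span all even polynomials in $u_1$, so $\mathrm{gr}^1\mathfrak m=\mathfrak{els}^1$. In depth two, the moulds of type $(j,j)$ are the multiples of $\det(u_1,u_2)^j$. For odd $j$, Lemma 2.2.1 shows that they lie in $\mathrm{gr}^2\mathfrak m$. Part (i) of the proposition now gives
$$\mathrm{gr}^r\mathfrak m=\mathfrak{els}^r\quad(r\le3),\qquad \mathrm{Dec}^4\subset\mathrm{gr}^4\mathfrak m.$$

By (ii), it remains to show that $F_D\in\mathrm{Dec}^4$ for every invariant $D\in\mathfrak m\cap\mathfrak h^4$ of weight $2k+2$, where $k\ge4$ is even.

Choose an $\mathrm{SL}(H)$-stable, weight-graded splitting $\mathfrak m=\bigoplus\mathfrak m_r$ of the depth filtration. Among the generators of $\mathfrak m$, the only invariant of weight $2k+2$ is $z_{k+1}$. Hence
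$$D=c\,z_{k+1}+\beta(\eta),$$
where $\beta:\Lambda^2\mathfrak m\to\mathfrak m$ is the bracket and $\eta$ is invariant of weight $2k+2$.

The module $\mathfrak m_1\simeq\bigoplus_j\mathrm{Sym}^{2j}H$ is multiplicity-free, and each summand has a symmetric invariant form. So $\Lambda^2\mathfrak m_1$ has no invariants. It follows that $\beta(\eta)\in\mathfrak h^3$, and Lemma 2.2.1 gives $c=0$.

The component of $\eta$ in $\mathfrak m_1\otimes\mathfrak m_2\simeq\mathfrak{els}^1\otimes\mathfrak{els}^2$ has type $(k-2,k-2)$. Its bracket in depth three is zero, since $D\in\mathfrak h^4$. By (iii), we can remove this component by subtracting from $\eta$ a sum of expressions
$$\sum_{i\in\mathbb Z/3}E_i\wedge[E_{i+1},E_{i+2}],\qquad E_i\in\mathfrak m_1.$$
By the Jacobi identity, this does not change $\beta(\eta)$. Now $\eta$ has total depth at least four, so $F_D\in\mathrm{Dec}^4$. $\diamondsuit$

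## 3. Proof of Proposition 2.3.1

### 3.1. Graphic sets

Let $M$ be a lattice of rank $r\le4$, and put $\Gamma=\mathrm{GL}(M)$. A *polygon* is a sequence $p_0,\dots,p_r$ in $M$ such that the vectors $u_i=p_{i-1}-p_i$ form a basis. We put $u_0=p_r-p_0$.

A connected simple graph on the vertices of a polygon determines a *graphic set*, consisting of the vectors $\pm(p_i-p_j)$ attached to its edges. We count vectors up to sign. Different graphs may determine the same set.

Consider the exterior algebra on symbols $e_v=e_{-v}$, one for each primitive vector up to sign. Let $C_d$ be the span of the monomials $e_{v_1}\cdots e_{v_d}$ whose vectors form a graphic set. The differential $\partial$ is the alternating sum of deletions, where sets that no longer span $M$ are omitted.

We recall how this complex is related to Voronoi's perfect cone decomposition of the space of quadratic forms. For $r\le3$, every cone is a face of a cone of type $A_r$. For $r=4$, every cone other than the ten-dimensional cones of type $D_4$ is simplicial and comes from a unimodular system of vectors (see [MV]). By Tutte's theorem, a unimodular system of at most eight vectors is graphic. Thus for $d\le8$, the space $C_d$ is the chain group on the $d$-dimensional cones that contain positive definite forms.

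Stabilizers of these cones are finite. The open cone of positive definite forms has dimension $r(r+1)/2$ and orientation character $\det^{r+1}$. For every finite-dimensional representation $V$ of $\Gamma$ and every $d\le7$, Poincaré duality therefore gives
$$H^d\bigl(\mathrm{Hom}_\Gamma(C_\bullet,V)\bigr)\simeq H^{r(r+1)/2-d}\bigl(\Gamma,V^*\otimes\det{}^{r+1}\bigr)^*.\tag{3.1.1}$$

A graphic set is *reducible* if it is the union of two nonempty sets with independent spans. These spans then have direct sum $M$. For $r\ge2$, a set is irreducible exactly when its graph is 2-connected.

The reducible sets span a subcomplex of $C_\bullet$. Let $(I_\bullet,\bar\partial)$ be the quotient, and put
$$Z=\ker(\bar\partial:I_{2r-1}\to I_{2r-2}).$$
Each $I_d$ is a projective $\mathbb Q[\Gamma]$-module, since stabilizers are finite.

### 3.2. Triangulations

Define $\tau[p_0,p_1]=e_{p_0-p_1}$ and, recursively,
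$$\tau[p_0,\dots,p_r]=e_{p_r-p_0}\sum_{j=1}^{r-1}\tau[p_0,\dots,p_j]\,\tau[p_j,\dots,p_r]\in C_{2r-1}.\tag{3.2.1}$$
This is a signed sum over the triangulations of the polygon, each counted with its sides and diagonals. It depends only on the $u_i$, and we also write it $\tau(u_1,\dots,u_r)$.

**Lemma 3.2.1.** *The function $\tau$ satisfies (a), (b) and (c). For $r\ge2$,*
$$\partial\tau[p_0,\dots,p_r]=\sum_{i\in\mathbb Z/(r+1)}\ \sum_{j=1}^{r-1}\tau[p_i,\dots,p_{i+j}]\,\tau[p_{i+j},\dots,p_{i+r}].\tag{3.2.2}$$
*In particular, $\tau$ takes values in $Z$.*

*Proof.* Property (a) is clear.

For (c), root a triangulation at an edge $e$. List the edges of each triangle in cyclic order as $(e_0,e_1,e_2)$, starting with the edge nearest the root. Form the monomial $e\prod e_1e_2$, the product being over all triangles. When the root is the side $p_rp_0$, this is the monomial in (3.2.1). Moving the root across a triangle permutes three anticommuting factors cyclically. So the monomial is independent of the root, which proves (c).

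For (b), argue by induction on $r$. In lower lengths, the generating series of $\tau$ has the form $\sum\tau_\alpha\ell_\alpha$, with Lie polynomials $\ell_\alpha$ and anticommuting coefficients $\tau_\alpha$. Its square is $\frac12\sum\tau_\alpha\tau_\beta[\ell_\alpha,\ell_\beta]$, which is again a Lie element. The first factor in (3.2.1) is symmetric in $u_1,\dots,u_r$, so (b) follows.

Finally, deleting a diagonal leaves a quadrilateral, and the same term arises from the other diagonal of that quadrilateral. The signs are opposite, as one sees from
$$(e\,\alpha\beta)\gamma+\alpha(e'\beta\gamma)=(e-e')\alpha\beta\gamma$$
for odd $\alpha,\beta,\gamma$. Deleting the side $p_rp_0$ gives the sum in (3.2.1). By (c), the other sides give its cyclic permutations. $\diamondsuit$

**Lemma 3.2.2.** *The complex $I_\bullet$ is exact below degree $2r-1$. The space $Z/\bar\partial I_{2r}$ is generated by the elements $\tau$. The relations among them are generated by (a), (b), (c) and, for $r\ge2$, the insertion relation (2.1.2).*

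*Proof.* For $r\le2$, the irreducible sets are edges and triangles, and the statement is immediate.

For $r=3,4$, we first study a single *circuit* $\{u_0,\dots,u_r\}$ with $\sum u_i=0$. Relations (a), (b), (c) express every $\tau$ having these sides in terms of the $(r-1)!$ elements
$$\tau(u_1,u_{\sigma2},\dots,u_{\sigma r}).\tag{3.2.3}$$
These elements are independent. Indeed, the triangulation with diagonals $u_1+u_{\sigma2}$, $u_1+u_{\sigma2}+u_{\sigma3},\dots$ occurs in just one of them.

*Rank three.* The irreducible sets are quadrilaterals, quadrilaterals with one diagonal, and the complete graph $K_4$. Each circuit has three possible diagonals. So $I_5\to I_4$ is onto, and its kernel has dimension two for each circuit. The elements (3.2.3) therefore form a basis of $Z$.

The boundary of the complete graph on $p_1,p_2,p_3,q$ is a combination, with coefficients $\pm1$, of the three terms of the insertion relation. Rotating $p_1,p_2,p_3$ fixes the monomial of $K_4$, so the coefficients are equal. Thus
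$$\partial K_4=\pm\sum_{i\in\mathbb Z/3}\tau[p_i,p_{i+1},p_{i+2},q].\tag{3.2.4}$$
This holds in $C_5$ itself, since there are no reducible sets of five vectors in rank three.

*Rank four.* The 2-connected graphs on five vertices with at most eight edges are listed below, together with the terms of $\bar\partial$ up to sign.

| Edges | Graph | Irreducible faces |
|---|---|---|
| 5 | pentagon | none |
| 6 | house (pentagon with a diagonal) | one pentagon |
| 6 | $K_{2,3}$ | none |
| 7 | fan (triangulated pentagon) | two houses |
| 7 | $K_{1,1,3}$ | one $K_{2,3}$ |
| 7 | $W$ ($K_4$ with an edge subdivided) | one $K_{2,3}$, four houses |
| 8 | $W^+$ ($W$ with that edge restored) | one $W$, one $K_{1,1,3}$, four fans |
| 8 | wheel with four spokes | four $W$, four fans |

A set of type $K_{2,3}$ lies in exactly one set of type $K_{1,1,3}$. Similarly, a set of type $W$ lies in exactly one set of type $W^+$. In both cases, the added vector spans the intersection of the span of a two-edge path through a bivalent vertex with the span of the other edges.

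Each house and each fan contains exactly one pentagon. For a fixed circuit, the houses correspond to the ten vectors $u_i+u_j$. The fans correspond to the fifteen pairs of such vectors with disjoint indices. The complex formed by these sets is thus the augmented chain complex of the Petersen graph. That graph is connected and has first Betti number six. This proves exactness below degree seven. It also shows that the elements (3.2.3) form a basis of the space $Z_{fan}$ of cycles made of fans.

Subtracting boundaries of sets $W^+$ removes all terms of type $W$ from a cycle, in a unique way. What remains has no term of type $K_{1,1,3}$, because the face $K_{2,3}$ could not cancel. Therefore
$$Z=Z_{fan}\oplus\bar\partial\langle W^+\rangle.$$
It remains to compute the projection to $Z_{fan}$ of the boundary of a wheel.

Let the wheel have hub $q$ and rim $p_1p_2p_3p_4$. Every fan in this projection is a graph on these five points, and its pentagon is obtained by inserting $q$ into the rim. This is clear for the faces of the wheel. For the set $W^+$ obtained by replacing the spoke $qp_i$ with $p_{i-1}p_{i+1}$, it holds because the pentagon must contain the path $p_{i-1}p_ip_{i+1}$.

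The projection is therefore
$$\sum_{i\in\mathbb Z/4}c_i\,\tau[p_i,\dots,p_{i+3},q].$$
The fans with all four spokes occur only in the boundary of the wheel, so $c_i=\pm1$. Rotating the rim acts on the edges by two 4-cycles and thus fixes the monomial of the wheel. Hence the $c_i$ are equal, and we obtain exactly the insertion relation. $\diamondsuit$

By exactness and projectivity, $Z$ is a direct summand of the $\Gamma$-module $I_{2r-1}$, and $\bar\partial I_{2r-1}$ is a direct summand of $I_{2r-2}$.

### 3.3. Cochains and moulds

Put $\mathcal P(M)=\mathrm{Sym}(H\otimes M)$. Cauchy's formula gives
$$\mathcal P(M)=\bigoplus_\lambda\mathbb S_\lambda H\otimes V_\lambda,$$
where $\mathbb S_\lambda$ is the Schur functor and $V_\lambda=\mathbb S_\lambda(M\otimes\mathbb Q)$.

By a *cochain* we mean a $\Gamma$-equivariant map $C_d\to\mathcal P(M)$. By transport of structure, it is defined on every lattice of rank $r$. A cochain $c$ of degree $2r-1$ defines a mould
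$$F_c(u_1,\dots,u_r)=c\bigl(\tau(u_1,\dots,u_r)\bigr).$$

Let $\mathcal Z_r$ be the space of cocycles of degree $2r-1$ which vanish on reducible sets. Lemmas 2.1.3 and 3.2.2 identify $\mathfrak{els}^r$ with the equivariant maps $Z/\bar\partial I_{2r}\to\mathcal P(M)$. Since $Z$ is a direct summand of $I_{2r-1}$, the map
$$\mathcal Z_r\to\mathfrak{els}^r,\qquad c\mapsto F_c$$
is onto. It commutes with $\mathrm{GL}(H)$.

**Lemma 3.3.1.** *For $2\le r\le4$ we have $\mathrm{Dec}^r\subset\mathfrak{els}^r$. A cocycle $c\in\mathcal Z_r$ is a coboundary if and only if $F_c\in\mathrm{Dec}^r$.*

*Proof.* The only reducible sets of $2r-1$ vectors occur for $r=4$. They consist of a $K_4$ and one independent vector.

Let $\xi\in\mathcal Z_j$ and $\eta\in\mathcal Z_{r-j}$, extended by zero to other ranks and degrees. Define a cochain of degree $2r-2$ by
$$(\xi\cdot\eta)(\alpha\beta)=\xi(\alpha)\eta(\beta)-\eta(\alpha)\xi(\beta)$$
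on products of two irreducible monomials with independent spans, and by zero on all other monomials. Since $\xi$ and $\eta$ are cocycles, $(\xi\cdot\eta)\circ\partial$ vanishes on the reducible sets just described. It therefore lies in $\mathcal Z_r$. By (3.2.2) and (1.3.1), its mould is $-\{F_\xi,F_\eta\}$. This proves the inclusion.

Suppose that $F_c\in\mathrm{Dec}^r$. Adding coboundaries of the above form, we may assume $F_c=0$. Then $c$ vanishes on $Z$, so it factors through $\bar\partial I_{2r-1}$. Since this is a direct summand of $I_{2r-2}$, the cochain $c$ is a coboundary.

Conversely, suppose that $c=c'\circ\partial$, and put
$$B_j=c'\bigl(\tau(u_1,\dots,u_j)\,\tau(u_{j+1},\dots,u_r)\bigr).$$
We claim that $B_j\in\mathfrak{els}^j\otimes\mathfrak{els}^{r-j}$. The only relation not satisfied by $\tau$ itself is the insertion relation in depth three. By (3.2.4), it follows from
$$c'(\partial K_4\cdot e_v)=c(K_4\cdot e_v)=0.$$
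Interchanging the tensor factors sends $B_j$ to $-B_{r-j}$. So (3.2.2) shows that $F_c$ is the image of $-\frac12\sum_jB_j$ under the bracket. $\diamondsuit$

**Lemma 3.3.2.** *Let $2\le r\le4$, and assume $\lambda_2>0$ if $r=4$. Then*
$$\bigl(\mathfrak{els}^r/\mathrm{Dec}^r\bigr)_\lambda\simeq\mathbb S_\lambda H\otimes H^{(r-1)(r-2)/2}\bigl(\mathrm{GL}_r(\mathbb Z),V_\lambda^*\otimes\det{}^{r+1}\bigr)^*.$$

*Proof.* By Lemma 3.3.1 and (3.1.1), it suffices to show that every cocycle $C_{2r-1}\to V_\lambda$ is cohomologous to one vanishing on reducible sets. For $r\le3$ there is nothing to prove.

Let $r=4$. The sets $K_4\cdot e_v$ and their faces are induced from the terms $C_6\to C_5$ of the rank three complex, along the subgroup $\mathrm{GL}_3(\mathbb Z)\times\mathrm{GL}_1(\mathbb Z)$. By (3.1.1), the obstruction to removing the values of a cochain on these sets by a coboundary is dual to a space of $\mathrm{GL}_3(\mathbb Z)$-invariants in $V_\lambda^*$.

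An $\mathrm{SL}_3$-invariant polynomial in three plane vectors is constant. Hence an $\mathrm{SL}_3$-invariant polynomial in $u_1,\dots,u_4$ depends only on $u_4$, and so has $\lambda_2=0$. By Zariski density and semisimplicity, the obstruction space vanishes when $\lambda_2>0$. $\diamondsuit$

### 3.4. End of the proof

For $r=2$, the group in Lemma 3.3.2 is $H^0(\mathrm{GL}_2(\mathbb Z),V_\lambda^*\otimes\det)$. It is nonzero only if $V_\lambda$ is an odd power of the determinant. For $r=3$, it is an $H^1$, which vanishes by Lemma A.1. This proves (i).

For $r=4$, the group is computed in Lemma A.2. Since $\mathbb S_\lambda H$ is one-dimensional when $\lambda_1=\lambda_2$, this proves (ii).

For (iii), let $\eta\in\mathfrak{els}^1\otimes\mathfrak{els}^2$ have type $(n,n)$ and zero bracket. In rank three, define a cochain of degree four by
$$c\bigl(e_v\,\tau(u_1,u_2)\bigr)=\eta(v;u_1,u_2),$$
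with $c=0$ on quadrilaterals. By (3.2.2), the cochain $c\circ\partial$ vanishes on every $\tau$, hence on $Z$. Since $I_5/Z\simeq I_4$, we can change $c$ on the quadrilaterals alone to make it a cocycle.

By (3.1.1) and Lemma A.1, this cocycle has the form $c'\circ\partial$. A cochain $c'$ of degree three is a polynomial in three vectors which is alternating and even in each vector. It is thus an element of $\Lambda^3\mathfrak{els}^1$. Finally,
$$\eta(v;u_1,u_2)=-c'\bigl(e_v\,\partial\tau(u_1,u_2)\bigr),$$
which by (3.2.2) and (1.3.1) is the image of $c'$ under the Jacobi map. $\diamondsuit$

## Appendix: Cohomology of $\mathrm{GL}_3(\mathbb Z)$ and $\mathrm{GL}_4(\mathbb Z)$

**Lemma A.1.** *For every algebraic representation $V$ of $\mathrm{GL}_3$, we have $H^1(\mathrm{GL}_3(\mathbb Z),V)=0$. For even $n>0$, we have $H^2(\mathrm{GL}_3(\mathbb Z),V_{(n,n)}^*)=0$.*

*Proof.* It is enough to treat $\mathrm{SL}_3(\mathbb Z)$. The first statement is in [BMS, §16]. For the second, $V_{(n,n)}^*$ restricts to $\mathrm{Sym}^n(\mathbb Q^3)$. For even $n>0$, the cohomology of this module is concentrated in degree three ([G1], [BHHM]). $\diamondsuit$

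**Lemma A.2.** *Let $\lambda_2>0$. Then $H^3(\mathrm{GL}_4(\mathbb Z),V_\lambda^*\otimes\det)$ has dimension $\dim S_k$ if $\lambda=(k-3,k-3)$ with $k$ even, and vanishes otherwise.*

*Proof.* Extend scalars to $\mathbb C$. Applying $g\mapsto{}^tg^{-1}$, we may replace $V_\lambda^*$ by $V_\lambda$. Up to translation, the infinitesimal character of the coefficients is
$$\{l_1,l_2,1,0\},\qquad l_1=\lambda_1+3>l_2=\lambda_2+2\ge3.$$
We use three results from the theory of automorphic forms.

*The discrete spectrum* ([MW], [Sp], [BW]). In ranks two, three and four, the cohomological representations in the discrete spectrum are of the following kinds.

- Characters. Their infinitesimal character consists of consecutive integers.
- Cuspidal representations. Their infinitesimal character is symmetric about its mean. Their cohomology begins in degree $1$, $2$, $4$ for $\mathrm{GL}_2$, $\mathrm{GL}_3$, $\mathrm{GL}_4$ respectively.
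- The residual Speh representation $\Pi_f$ of $\mathrm{GL}_4$ attached to a holomorphic newform $f$ of weight $k\ge3$. It occurs with multiplicity one, has infinitesimal character $\{k,k-1,1,0\}$, and has cohomology in degrees $3$ and $6$.

The representation $\Pi_f$ is everywhere unramified exactly when $f$ has level one. Its degree three cohomology contains each character of $\mathrm O(4)/\mathrm{SO}(4)$ exactly once.

*Franke's spectral sequence* [Fr, Theorem 19]. The cohomology in degree $q$ has a filtration whose pieces are subquotients of the degree $q$ cohomology of the discrete spectrum and of terms induced from proper Levi subgroups. An induced term is indexed by an ordered partition $B_1,\dots,B_s$ of the infinitesimal character, with nondecreasing means, and by discrete representations $\pi_i$ with infinitesimal characters $B_i$ up to translation. It vanishes unless
$$q=\ell+q_1+\dots+q_s.$$
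Here $\pi_i$ has cohomology in degree $q_i$, and $\ell$ counts the pairs $l\in B_i$, $l'\in B_j$ with $i<j$ and $l<l'$.

*Injectivity in the lowest degree* ([RoS]; [HR, §4.3.1]). The degree three cohomology of the representations $\Pi_f$ injects into the cohomology of the arithmetic group. It is detected by the constant term along the parabolic subgroup of type $(2,2)$.

We now check that no proper Levi subgroup contributes in degree three. Since $l_2\ge3$, a block of size at least two can carry a character only if it is $\{1,0\}$ or $\{l_1,l_2\}$.

- For block sizes $(1,1,1,1)$, we have $\ell=6$.
- For sizes $(2,1,1)$, in any order, we have $\ell\ge3$. A cuspidal block adds $1$. If the block of size two carries a character, then $\ell=5$.
- For sizes $(3,1)$, in either order, the large block is cuspidal and its mean is its middle entry. So $\ell\ge2$ and $q\ge4$.
- For sizes $(2,2)$, the partition into $\{1,0\}$ and $\{l_1,l_2\}$ has $\ell=4$. The other two partitions have $\ell\ge2$ and two cuspidal blocks.

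Thus $H^3$ is a subquotient of the contribution of the discrete spectrum, which in this degree comes from the $\Pi_f$ alone. These occur only if $(l_1,l_2)=(k,k-1)$, that is, $\lambda=(k-3,k-3)$. Each normalized eigenform in $S_k$ then contributes one dimension, and all these classes survive by the injectivity statement. Since $S_k=0$ for odd $k$, the lemma follows. $\diamondsuit$
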